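# Media that Support Spiral Waves Realize Arbitrary Dynamics on Planar Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which stable dynamics a fixed, spatially homogeneous reaction-diffusion system can exhibit when only the shape of its container is varied. We prove that one linearly stable wave train with nonzero group velocity, such as the far field of a stable spiral wave, suffices for universality. Every flow on a closed manifold then occurs, up to an arbitrarily small error, as the slow modulation of an oscillation on an attracting invariant manifold, for a suitable smooth planar domain with no-flux boundary conditions. No feedback, forcing, or heterogeneity is used. For the cubic complex Ginzburg–Landau equation the answer is sharp: it is universal if and only if its two dispersion parameters differ.

**Keywords:** Ginzburg–Landau equation, spiral waves, reaction-diffusion systems, realization of vector fields, strange attractors

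## 1 Introduction

This article concerns the complex Ginzburg–Landau equation
$$
\partial_t\Psi=(1+i\eta)\Delta\Psi+\lambda\left(1-|\Psi|^2-i\beta|\Psi|^2\right)\Psi, \tag{1.1}
$$
with $\eta,\beta\in\mathbb R$ and $\lambda>0$, and more generally the system
$$
\partial_tu=D\Delta u+f(u),\qquad u\in\mathbb R^N. \tag{1.2}
$$
Here $f$ is smooth and $D$ is a constant matrix whose eigenvalues have positive real parts. Both equations are posed with Neumann boundary conditions on a *planar domain* $\mathcal M$, by which we mean a bounded connected open subset of $\mathbb R^2$ with smooth boundary.

Spiral waves organize much of the dynamics of such media; see [1, 15, 22]. For (1.1) on surfaces of revolution and small $\eta,\beta$, they were constructed by Dai [5] and by Dai and Lappicy [6]. Many of them are unstable. Schneider, de Wolff, and Dai [23] made selected ones observable by adding a symmetry-breaking feedback term to the equation.

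Behind that result lies a general question: *which behavior can be selected, and made stable, in a given medium?* We show that for a large class of media every finite-dimensional dynamics can be selected, up to a small error, and that the shape of $\mathcal M$ is the only control needed.

Realization theorems for parabolic equations were developed by Poláčik [21], by Dancer and Poláčik [7] for homogeneous scalar equations, and by Vakulenko [27] for two-component systems. In these works the nonlinearity or space-dependent coefficients are adapted to the target. Cotler and Rubinfien [4] recently designed a reaction law that simulates Turing machines. Chaos has been proved for a Ginzburg–Landau equation with additional quintic and forcing terms [26], and for suitable networks of diffusively coupled ODEs [20]. In our setting $D$ and $f$ are given, and the couplings must be produced by diffusion in the plane.

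Several ingredients are borrowed. The reduction to ODEs on domains with thin channels goes back to Hale and Vegas [11], Morita [18], and Morita and Jimbo [19]. Phase reduction, and the role of non-odd coupling functions, are due to Kuramoto [15] and to Kopell and Ermentrout [14], among others. We use ridge functions as in the theory of neural networks [10], and an analog version of the planar crossover of Boolean circuits [17]. Computing by channel geometry has been explored experimentally in chemical media [25]. The word "universal" follows Tao [24]. The new step is to show that one stable oscillation, whose frequency responds to the geometry, turns symmetric diffusion into arbitrary one-way couplings.

Section 2 explains the mechanism for (1.1). Section 3 fixes the setting and collects the tools. Section 4 states the general results, and Section 5 proves them.

## 2 From spiral waves to arbitrary dynamics – an example

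Scale $\lambda$ to $1$. On a ring of $q$ small cells joined by narrow necks, (1.1) is approximated by
$$
\dot z_j=z_j-(1+i\beta)|z_j|^2z_j+(1+i\eta)K(z_{j+1}-2z_j+z_{j-1}),\qquad j\in\mathbb Z/q\mathbb Z, \tag{2.1}
$$
where $K>0$ is determined by the necks. With $x=2\pi m/q$, this system has the *discrete $m$-armed spiral wave*
$$
z_j=\sqrt\rho\,e^{i(jx+\omega t)},\qquad \rho=1-2K(1-\cos x),\quad \omega=-\beta-2K(\eta-\beta)(1-\cos x). \tag{2.2}
$$
If two such rings are joined by a much narrower neck, their phases interact through a multiple of
$$
H(y)=(1+\eta\beta)\sin y+(\eta-\beta)(\cos y-1). \tag{2.3}
$$

The condition $\eta\ne\beta$ has two effects. By (2.2), the frequency of each spiral can be tuned by the geometry. By (2.3), the function $H$ is not odd, so action and reaction between two spirals differ. A chain of detuned spirals amplifies this difference and transmits phase in one direction only. From such chains we build a planar analog computer.

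**Theorem 2.1 (Universality of the Ginzburg–Landau equation).** *Fix $\lambda>0$ and $\eta\neq\beta$. Let $X$ be a smooth vector field on a closed manifold $\mathcal T$, and let $r\ge1$ be an integer and $\delta>0$. Then there are a planar domain $\mathcal M$ and $\varepsilon>0$ such that (1.1) has a normally attracting invariant manifold*
$$
\{e^{i\varphi}\psi_\xi:\ \xi\in\mathcal T,\ \varphi\in S^1\}\cong\mathcal T\times S^1
$$
*on which $\dot\xi=\varepsilon\tilde X(\xi)$, with $\|\tilde X-X\|_{C^r}<\delta$.*

*If $1+\eta\beta\ne0$ and $m\in\mathbb N$ is given, then $\mathcal M$ can be built from rings of cells so that, on this manifold, the cell averages on each ring stay $\delta$-close to the orbit of an $m$-armed spiral (2.2).*

*For $\eta=\beta$ the first assertion fails for some $X$, $r$, and $\delta$.*

## 3 Setting, persistence, and stability

We consider (1.2) as a local semiflow on $H^{4/3}(\mathcal M,\mathbb R^N)$; see [12]. We write $S^1=\mathbb R/2\pi\mathbb Z$, and $\langle\cdot\rangle$ for the average over $\theta\in S^1$.

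A *planar network* is a finite planar graph with masses $\mu_i>0$ on its vertices and conductances $c_{ij}=c_{ji}>0$ on its edges. On a network we put
$$
\int v=\sum_i\mu_iv_i,\qquad(\Delta v)_i=\frac1{\mu_i}\sum_jc_{ij}(v_j-v_i),
$$
so that (1.2) becomes an ODE. Multiplying all masses and conductances by one constant does not change this ODE.

Fix $\mathcal T,X,r,\delta$ as in Theorem 2.1. A compact $C^{r+1}$ manifold $\mathcal N$, on which a semiflow $\Phi_t$ restricts to a flow, is *normally attracting* if it attracts a neighborhood exponentially and, for some $\sigma>(r+1)\kappa>0$,
$$
\|d\Phi_t|_{T\mathcal N}\|\le Ce^{\kappa|t|}\quad(t\in\mathbb R),\qquad\|d\Phi_t\bmod T\mathcal N\|\le Ce^{-\sigma t}\quad(t\ge0).
$$
A system *realizes* $X$ if there is a $C^{r+1}$ embedding $E$ of $\mathcal T\times S^1$ onto such a manifold, with induced vector field
$$
\omega\,\partial_\varphi+\varepsilon(X+R),\qquad\omega\in\mathbb R,\quad\varepsilon>0,\quad\|R\|_{C^r(\mathcal T\times S^1)}<\delta. \tag{3.1}
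$$
This property is unaffected by rescaling time. If the system commutes with a circle action, we call the realization *equivariant* when $E$ intertwines this action with translation in $\varphi$. Then $R$ does not depend on $\varphi$.

We call (1.2) *universal* if for all $\mathcal T,X,r,\delta$ it realizes $X$ on some planar domain.

We use three classical results.

- **(T1)** [9, 13] A normally attracting manifold of a diffeomorphism persists under $C^{r+1}$-small perturbations. The new manifold is $C^{r+1}$-close, has almost the same rates, and is the maximal invariant set in a fixed neighborhood. It depends $C^{r+1}$-smoothly on parameters.
- **(T2)** [9] Suppose that a smooth field $V_0+\varepsilon V_1+O(\varepsilon^2)$ has, at $\varepsilon=0$, a compact manifold of equilibria, possibly with boundary, whose transversal eigenvalues have negative real parts. Then this manifold persists as a locally invariant attracting manifold of any finite smoothness. The field on it, divided by $\varepsilon$, converges with any finite number of derivatives to the projection of $V_1$ along the transversal eigenspaces. Further smooth parameters are allowed.
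- **(T3)** [8, Section 2.4] Let $e^{-tA}$ be a symmetric Markov semigroup with $\|v\|_{L^{10}}\le C_0\|(1+A)^{1/2}v\|_{L^2}$. Then $\|e^{-t(1+A)}\|_{L^2\to L^\infty}\le Ct^{-5/8}$, and hence $\|v\|_{L^\infty}\le C\|(1+A)^{2/3}v\|_{L^2}$, with $C$ depending only on $C_0$.

**Lemma 3.1 (Persistence of realizations).** *Let a smooth finite-dimensional vector field $V$ realize $X$ on $\mathcal N$. Suppose that, in $C^{r+2}$ near $\mathcal N$, either*

*(i) $V_j\to V$, or*

*(ii) $V_j-\omega_jW\to V$, where $\omega_j\in\mathbb R$ is arbitrary and $W$ generates a circle action for which the realization is equivariant.*

*Then $V_j$ realizes $X$ for large $j$. So does any system that reduces to $V_j$ on a locally invariant manifold which attracts with asymptotic phase and with linear transversal rate $\sigma_j\to\infty$. If the original realization and all systems and reductions are equivariant, so is the new realization.*

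*Proof.* We treat (ii). Case (i) is the same argument without the action.

Fix a large $T$. In the frame rotating with $\omega_jW$, the field $V_j$ converges to $V$ in $C^{r+2}$, uniformly in time. So its time-$T$ map is a rotation composed with a map converging to $\Phi_T$. The rotations form a compact group and preserve $\mathcal N$. Hence (T1) yields normally attracting manifolds $\mathcal N_j\to\mathcal N$ for these maps. By maximality, $\mathcal N_j$ is invariant under the flow of $V_j$, and under the action if $V_j$ is equivariant.

The action is free near $\mathcal N$, so $E^{-1}$ extends to an equivariant $C^{r+1}$ map $\Pi$ from a neighborhood of $\mathcal N$ to $\mathcal T\times S^1$. Put $E_j=(\Pi|_{\mathcal N_j})^{-1}$. Since $d\Pi\,W=\partial_\varphi$ exactly, the induced field is
$$
(\omega+\omega_j)\partial_\varphi+\varepsilon(X+R)+o(1)\quad\text{in }C^r,
$$
which has the form (3.1).

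In a larger system, the linearized flow modulo $T\mathcal N_j$ is block triangular. Its diagonal blocks contract at rates $\sigma-o(1)$ and $\sigma_j$, so $\mathcal N_j$ remains normally attracting. ∎

Now let $\Sigma$ be a circle, an interval, a planar domain, or a planar network. Let $u=U(\omega t)$ be a periodic solution of (1.2) on $\Sigma$, where $\omega\neq0$ and $U(\theta)$ has minimal period $2\pi$. It is *linearly stable* if the Floquet multiplier $1$ is algebraically simple and all others lie in the open unit disk.

In that case, let $Z(\theta)$ be the periodic solution of the adjoint variational equation with $\int_\Sigma Z\cdot\partial_\theta U=1$. It is the gradient of the asymptotic phase. When $D$ is replaced by $sD$, which amounts to a dilation of $\Sigma$, the solution persists with a frequency $\omega(s)$. We put
$$
\omega':=\frac{d\omega}{ds}(1)=\Big\langle\int_\Sigma Z\cdot D\Delta U\Big\rangle,\qquad
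\mathcal H(y):=\Big\langle\int_\Sigma Z(\theta)\cdot D\big(U(\theta+y)-U(\theta)\big)\Big\rangle. \tag{3.2}
$$

**Lemma 3.2 (Stable discrete spirals).** *Let $q=5m$ if $1+\eta\beta>0$, let $q=3m$ if $1+\eta\beta<0$, and let $(m,q)=(2,4)$ if $1+\eta\beta=0$. For small $K>0$ with $\omega\ne0$, the solution (2.2) is linearly stable, $\omega'=-2K(\eta-\beta)(1-\cos x)$, and $\mathcal H$ is given by (2.3).*

*Proof.* Multiply (2.2) by $1+w_j$ and linearize:
$$
\dot w_j=-(1+i\beta)\rho(w_j+\bar w_j)+(1+i\eta)K\big(e^{ix}w_{j+1}+e^{-ix}w_{j-1}-2w_j\cos x\big).
$$
The modes $w_j=ae^{ijp}+\bar be^{-ijp}$ give $2\times2$ matrices. With $d_\pm=2K(\cos(x\pm p)-\cos x)$,
$$
\begin{aligned}
\operatorname{tr}&=-2\rho+(1+i\eta)d_++(1-i\eta)d_-,\\
\det&=(1+\eta^2)d_+d_--\rho\big[(1-i\beta)(1+i\eta)d_++(1+i\beta)(1-i\eta)d_-\big].
\end{aligned}
$$
For $p=0$ the eigenvalues are $0$ and $-2\rho$. For $p\ne0$ one eigenvalue is $-2+O(K)$, and the other has real part
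$$
-2K(1+\eta\beta)\cos x\,(1-\cos p)+O(K^2).
$$
This is negative in the first two cases. In the third case $d_+=d_->0$, so $\operatorname{tr}<0<\det$.

The formula for $\omega'$ follows from (2.2). The linearized equation conserves $q^{-1}\sum_j\operatorname{Im}((1-i\beta)w_j)$, which is therefore the linearized asymptotic phase. Hence
$$
\mathcal H(y)=\operatorname{Im}\big[(1-i\beta)(1+i\eta)(e^{iy}-1)\big],
$$
which is (2.3). ∎

## 4 Pacemakers and main results

We call a linearly stable periodic solution on some $\Sigma$ a *pacemaker* if $\omega'\ne0$ and $\mathcal H$ is not an odd function.

**Theorem 4.1 (One pacemaker implies universality).** *If (1.2) has a pacemaker on a circle, an interval, a planar domain, or a planar network, then it is universal.*

In the two standard situations this leads to familiar conditions. A *wave train* is a solution $U(kx+\omega t)$ with $k>0$ and $U$ of minimal period $2\pi$. We call it *co-periodically stable* if
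$$
k^2D\partial_\theta^2-\omega\partial_\theta+f'(U),
$$
acting on $2\pi$-periodic functions, has $0$ as an algebraically simple eigenvalue and all other spectrum in the open left half-plane. It then continues in $k$, and its *group velocity* is $-d\omega/dk$.

**Theorem 4.2 (Wave trains and oscillatory kinetics).** *The system (1.2) is universal in each of the following cases.*

*(i) It has a co-periodically stable wave train with nonzero group velocity.*

*(ii) The ODE $\dot u=f(u)$ has a linearly stable periodic orbit $U$ with*
$$
\langle Z\cdot DU'\rangle>0,\qquad\langle Z\cdot DU''\rangle\neq0.
$$
*If $f$ is analytic, it suffices that both numbers are nonzero.*

**Corollary 4.3 (Stable chaos).** *A universal system has, on some planar domain, an attracting invariant manifold with positive topological entropy on which every orbit has a positive Lyapunov exponent.*

*For (1.1) with $\eta\ne\beta$, every nonempty $C^r$-open set of vector fields on a closed manifold contains one that occurs exactly, modulo the gauge symmetry and up to a time scale. In particular, hyperbolic strange attractors and geometric Lorenz attractors occur.*

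We add four remarks.

- Hypothesis (i) concerns one space dimension only. It is part of the standard assumptions on the waves emitted by a stable spiral [22], and it does not distinguish between oscillatory and excitable kinetics.
- The two numbers in (ii) are the coefficients of Kuramoto's nonlinear phase diffusion equation [15]. If $D$ is the identity, the first equals $1$. No Turing or Benjamin–Feir instability is needed.
- The domain can be chosen with arbitrarily small diameter. On small *convex* domains, in contrast, solutions in a bounded invariant region become spatially homogeneous [3].
- Our domains have many holes and very narrow necks, the prescribed dynamics is slow, and the attraction is local.

Two questions remain open here. The first is whether simply connected domains, or the surfaces of revolution in [23], suffice. The second is whether periodic unbounded domains realize arbitrary lattice dynamics.

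## 5 Proof of universality

The proof has five steps. The first two show that planar networks of phase oscillators with one fixed non-odd coupling function realize $X$. The third builds these oscillators from a pacemaker on a network. The fourth turns a network into a domain. The fifth transfers a pacemaker from a domain to a network. Each small parameter is chosen after all objects from the preceding constructions have been fixed.

### 5.1 One-way couplings from symmetric diffusion

A *link* is a pair $(F,G)$ of smooth functions on $S^1$. A *phase network* is a finite planar multigraph without loops, with masses $\mu_a>0$, frequencies $\nu_a\in\mathbb R$, and a link on each oriented edge. Its equations are
$$
\mu_a\dot\theta_a=\mu_a\nu_a+\text{(sum of the forces on }a).
$$
A link $(F,G)$ on the edge $(a,b)$ exerts the force $F(x)$ on $a$ and $G(x)$ on $b$, where $x=\theta_b-\theta_a$. These equations commute with the diagonal rotation, whose generator is $W=\sum_a\partial_{\theta_a}$.

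Fix a smooth function $H$ on $S^1$ that is not odd and satisfies $H(0)=0$. An *$H$-network* is a phase network in which all links are positive multiples of the *basic link* $(H(x),H(-x))$:
$$
\dot\theta_a=\nu_a+\frac1{\mu_a}\sum_bc_{ab}H(\theta_b-\theta_a),\qquad c_{ab}=c_{ba}\ge0. \tag{5.1}
$$

We call a link *available* if the following holds for every phase network that realizes $X$ equivariantly. Any edge carrying this link can be replaced by an $H$-network, drawn near the edge and attached at its endpoints, so that the result again realizes $X$ equivariantly. We allow the frequencies of the two endpoints to change. The basic link is trivially available.

**Lemma 5.1 (Operations on links).**

*(i) The available links form a closed convex cone in $C^\infty(S^1)^2$. It contains all pairs of constants and is invariant under the reversal $(F,G)\mapsto(G(-\,\cdot),F(-\,\cdot))$.*

*(ii) If all translates of a link are available, then so are all translates of its $n$-th harmonic, for every $n\ge1$.*

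*(iii) Let $(F,G)$ and $(P,Q)$ be available, with $P'(x_0)>0$. Put $g(x_0)=-Q'(x_0)/P'(x_0)$. Then*
$$
\big(F(x-x_0),\ g(x_0)\,G(x-x_0)\big)
$$
*is available.*

*Proof.* (i) Sums are parallel edges, constants are changes of frequency, and reversal is a change of orientation. For positive multiples, scale all masses and links by a common factor, replace the edge, and scale back. Closedness follows from Lemma 3.1 (i).

(ii) Convolve with $1+\cos n\gamma\ge0$ and subtract constants.

(iii) Replace the edge $(a,b)$ by a path through a new vertex with phase $y$, mass $\varepsilon$, and frequency $0$. Put $(F,G)$ on the first edge of the path and $\varepsilon^{-1}(P-P(x_0),Q-Q(x_0))$ on the second. Both links are available.

Write $\theta_b-y=x_0+\varepsilon v$. For bounded $v$, the forces on $a$ and $b$ are $F(x-x_0)+O(\varepsilon)$ and $Q'(x_0)v+O(\varepsilon)$. Moreover,
$$
\varepsilon^2\dot v=\varepsilon\dot\theta_b-\varepsilon\dot y=-G(x-x_0)-P'(x_0)v+O(\varepsilon).
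$$
All remainders are smooth up to $\varepsilon=0$. By (T2) there is an attracting slow manifold near $v=-G(x-x_0)/P'(x_0)$. In the limit, the dynamics on it is that of the network with the asserted link. Lemma 3.1 completes the proof. ∎

**Lemma 5.2 (Arbitrary one-way links).** *There is an $n\ge1$ such that $(F,0)$ is available for every smooth $2\pi/n$-periodic function $F$.*

*Proof.* **Step 1.** *There are an available link $(P,Q)$ and a point $x_0$ with $P'(x_0)>0$ and $g(x_0)\neq1$.*

Suppose that the basic link does not qualify. Then $g=1$ on the nonempty open set $\{H'>0\}$. Finite sums of points of this set cover $S^1$. By Lemma 5.1 (iii), all translates of the basic link are therefore available.

Since $H(0)=0$ and $H$ is not odd, $H$ has a harmonic $H_n(x)=A\sin(nx+\alpha)$ with $n\ge1$, $A>0$, and $\sin\alpha\ne0$. By Lemma 5.1 (ii), the link $(H_n(x),H_n(-x))$ is available. At $x_0=-\alpha/n$ it has $P'>0$ and $g=\cos2\alpha\neq1$.

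**Step 2.** *All links $(H(x-\gamma),0)$ are available.*

By Step 1 and continuity, there is a compact interval $I$ of positive length on which $P'>0$ and one of the following holds: $|g|<1$, or $|g|>1$, or $g\equiv-1$. Given $\gamma$, for every large $j$ there is $x_j\in I$ with $jx_j\equiv\gamma \pmod{2\pi}$. Applying Lemma 5.1 (iii) $j$ times to the basic link gives
$$
\big(H(x-\gamma),\ g(x_j)^jH(\gamma-x)\big).
$$

- If $|g|<1$, let $j\to\infty$.
- If $|g|>1$, take $j$ even, divide by $g(x_j)^j$, let $j\to\infty$, and reverse the link.
- If $g\equiv-1$, add the links for $j$ and $j+1$.

Since $\gamma$ is arbitrary, the claim follows in each case. By Lemma 5.1 (ii), there is then an $n\geq1$ for which all links $(\sin(nx+\gamma),0)$ are available.

**Step 3.** *Higher harmonics.*

Let $0<w<1$. Join a new vertex of mass $\varepsilon$ to $a$ and $b$ by these one-way links, so that its phase obeys
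$$
\varepsilon\dot y=\sin n(\theta_a-y)+w\sin\big(n(\theta_b-y)+\gamma\big).
$$
Let it exert the force $\sin n(y-\theta_a)$ on $a$. With $v=n(y-\theta_a)$ and $\psi=nx+\gamma$,
$$
\varepsilon\dot v=n\operatorname{Im}\big(e^{-iv}(1+we^{i\psi})\big)+O(\varepsilon).
$$
The root $v=\arg(1+we^{i\psi})$ is smooth and stable. By (T2) and Lemma 3.1, the link $(F_w(nx+\gamma),0)$ is available, where
$$
F_w(\psi)=\operatorname{Im}\big[(1+we^{i\psi})^{1/2}(1+we^{-i\psi})^{-1/2}\big].
$$
The $j$-th harmonic of $F_w$ is
$$
\left[\tbinom{1/2}{j}-\tbinom{-1/2}{j}+O(w^2)\right]w^j\sin j\psi.
$$
For $j\ge1$ the two binomial coefficients have opposite signs, so this harmonic is nonzero for small $w$. By Lemma 5.1 (ii), all links $(\sin(jnx+\gamma),0)$ are available. Lemma 5.1 (i) and Fourier expansion finish the proof. ∎

### 5.2 Realization by planar phase networks

**Lemma 5.3.** *Some $H$-network realizes $X$ equivariantly.*

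*Proof.* An *arrow* from $a$ to $b$ will mean a term $F(\theta_a-\theta_b)$ in $\dot\theta_b$. We first allow real-valued phases, polynomial functions $F$, and crossings.

Embed $\mathcal T$ in some $\mathbb R^d$, with nearest-point projection $\pi$. For large $\sigma$, the manifold $\mathcal T$ is normally attracting for the field $X(\pi\xi)-\sigma(\xi-\pi\xi)$. Approximate this field near $\mathcal T$, in $C^{r+2}$, by a polynomial field $Y$. By Lemma 3.1, the system
$$
\dot\theta_0=0,\qquad\dot\xi=Y(\xi),\qquad\xi_i=\theta_i-\theta_0\quad(1\le i\le d), \tag{5.2}
$$
realizes $X$ with $\varphi=\theta_0$.

Powers of linear forms span all polynomials. Hence $Y_i(\xi)=\sum_lp_{il}(\ell_{il}(\xi))$, with finitely many linear forms $\ell_{il}$ and polynomials $p_{il}$ of one variable. For each pair $(i,l)$ write
$$
\theta_i+\ell_{il}(\xi)=\sum_{j=0}^dw_{ilj}\theta_j,\qquad\sum_jw_{ilj}=1.
$$
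Introduce a *gate* vertex $y_{il}$ and set
$$
\varepsilon\dot y_{il}=\sum_jw_{ilj}(\theta_j-y_{il}),\qquad\dot\theta_i=\sum_lp_{il}(y_{il}-\theta_i).
$$
This system consists of arrows, and its slow limit is (5.2).

Draw its graph with finitely many transversal double crossings. Subdivide the arrows by *relay* vertices, each obeying $\varepsilon\dot z=z_{\rm previous}-z$. The function of an arrow acts on its last piece. At each crossing, let $a$ and $b$ be relays just before the crossing on the two arrows. Insert five vertices with
$$
\begin{gathered}
\varepsilon\dot a_1=a-a_1,\qquad\varepsilon\dot b_1=b-b_1,\qquad\varepsilon\dot c=\tfrac12(a-c)+\tfrac12(b-c),\\
\varepsilon\dot a_2=2(c-a_2)-(b_1-a_2),\qquad\varepsilon\dot b_2=2(c-b_2)-(a_1-b_2),
\end{gathered}
$$
and continue the two arrows from $a_2$ and $b_2$.

This configuration is planar. The vertex $c$ sits at the crossing, and the paths $a,c,a_2$ and $b,c,b_2$ follow the old arcs. The paths $a,a_1,b_2$ and $b,b_1,a_2$ lie in two opposite sectors.

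With $e=2c-a_1-b_1$ we obtain
$$
\varepsilon\dot e=-e,\qquad\varepsilon\dot a_2=a_1-a_2+e,\qquad\varepsilon\dot b_2=b_1-b_2+e.
$$
So, up to the decaying term $e$, the vertices $a_1,a_2$ and $b_1,b_2$ act as relays on their own arrows. Order the fast variables as follows: all variables $e$, the relays leading to gates, the gates, and the relays leaving gates, with relays taken in the direction of their arrows. The fast system is then linear and triangular with diagonal entries $-1$, and the slow limit is still (5.2). By (T2) and Lemma 3.1, the planar system realizes $X$ for small $\varepsilon$, with $\varphi=\theta_0$ constant.

Finally, replace each function $F$ by $\varrho F(\cdot/\varrho)$. This scales all phase differences by $\varrho$. For small $\varrho$, they lie in $(-\pi/2n,\pi/2n)$ near the invariant manifold. Outside this interval we modify the functions to be $2\pi/n$-periodic. The result is a phase network that realizes $X$ equivariantly. All its links are available by Lemma 5.2, and we replace them one at a time. ∎

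### 5.3 From phases to networks

**Lemma 5.4.** *Suppose that (1.2) has a pacemaker on a planar network, or that the hypothesis of Theorem 4.2 (ii) holds. Then (1.2) realizes $X$ on a connected planar network.*

*Proof.* **The pacemaker case.** By (3.2), $\mathcal H=\sum_i\mu_iH_i$, where
$$
H_i(y)=\big\langle Z_i(\theta)\cdot D(U_i(\theta+y)-U_i(\theta))\big\rangle.
$$
So $H:=H_p$ is not odd for some vertex $p$. Let (5.1) be the $H$-network from Lemma 5.3.

For each of its vertices $a$, take a copy of the pacemaker network. Multiply the masses of this copy by $\mu_a$ and its conductances by $\mu_a(1+\varepsilon\nu_a/\omega')$. Join the vertices $p$ of the copies $a$ and $b$ by the conductance $\varepsilon c_{ab}$. Planar graphs glued at cut vertices remain planar, so this is a planar network.

At $\varepsilon=0$, the product of the periodic orbits is an attracting torus with a linear flow. By (T1) it persists with any finite smoothness. We use the asymptotic phases of the copies as coordinates on it. Then
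$$
\dot\theta=\omega W+\varepsilon B(\theta)+O(\varepsilon^2),
$$
where
$$
B_a=\frac{\nu_a}{\omega'}\int Z(\theta_a)\cdot D\Delta U(\theta_a)+\frac1{\mu_a}\sum_bc_{ab}\,Z_p(\theta_a)\cdot D\big(U_p(\theta_b)-U_p(\theta_a)\big).
$$
By (3.2), the average $\bar B$ of $B$ under the diagonal rotation is the right-hand side of (5.1). Choose a smooth $S$ with $\omega\,dS\,W=B-\bar B$. In the coordinates $\theta-\varepsilon S(\theta)$ and the time $\varepsilon t$, the field is
$$
\frac\omega\varepsilon W+\bar B+O(\varepsilon)\quad\text{in }C^{r+2}.
$$
The transversal rate is of order $1/\varepsilon$. Lemma 3.1 (ii) gives the realization. If necessary, we make the graph connected by adding edges of very small conductance.

**The case of Theorem 4.2 (ii).** Let $H=\mathcal H$ for the network with one vertex of mass one. The two numbers in the hypothesis are $H'(0)$ and $H''(0)$, so $H$ is not odd. The preceding argument applies to $H$-networks whose frequencies all vanish. It remains to eliminate the frequencies from (5.1).

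There is an $x$ with
$$
H'(x)+H'(-x)>0,\qquad\Lambda:=H(x)+H(-x)\ne0.
$$
If $H'(0)>0$, any small $x\neq0$ will do. In the analytic case, the first function has mean zero and is not identically zero, while the second has isolated zeros. Both conditions are open, so we may take $x=2\pi m/q$ with $q\ge3$.

Replace each vertex $a$ by a ring of $q$ vertices with frequency $0$, masses $\mu_a/q$, and conductances $(\mu_a/q)(\varepsilon^{-1}+\nu_a/\Lambda)$. Attach the old edges to vertex $0$ of the ring. After subtracting $(\Lambda/\varepsilon)W$, the states $\theta_{a,j}=\theta_a+jx$ are equilibria of the leading term.

On each ring the linearization is circulant. Its nontrivial eigenvalues have real parts
$$
-\big(H'(x)+H'(-x)\big)\big(1-\cos(2\pi l/q)\big)<0,\qquad 0<l<q,
$$
and the projection onto its kernel is the average over the ring. The slow limit in (T2) is therefore (5.1), and Lemma 3.1 (ii) applies. ∎

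### 5.4 From networks to domains

The next lemma is a version of the reduction in [11, 18, 19]. We prove it because we need convergence of higher derivatives.

**Lemma 5.5.** *If (1.2) realizes $X$ on a connected planar network, then it realizes $X$ on planar domains of arbitrarily small diameter.*

*Proof.* **The domain.** Draw the graph with smooth arcs and mark the midpoint $p_e$ of each edge $e$. Thicken the half-edges at vertex $i$ to a Jordan domain $Q_i$, for $i=1,\dots,J$. We do this so that the cells $Q_i$ touch only at the points $p_e$ and are smooth elsewhere. In a disk of radius $2\rho_0$ about $p_e$, the two adjacent cells are to be opposite quadrants $\{|y_2|<|y_1|\}$.

By making the cells thin and then inflating them near the vertices, we make their areas proportional to $\mu_i$. After scaling masses and conductances, we have $|Q_i|=\mu_i$.

Fix a smooth, even, convex function $b>0$ with $b(t)=|t|$ for $|t|\ge1/2$. At each $p_e$, open the junction to $\{|y_2|<\delta_eb(y_1/\delta_e)\}$, where
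$$
L_e:=\log\frac{\rho_0}{\delta_e}=\frac{\pi}{4\varepsilon c_e}.
$$
This gives a smooth domain $\mathcal M_\varepsilon$. Every point of $\{|y_2|<b(y_1)\}$ is the vertex of an infinite cone of aperture $\pi/4$ inside that set. Hence the domains $\mathcal M_\varepsilon$ satisfy a uniform cone condition. The embedding $H^1\subset L^{10}$ is therefore uniform in $\varepsilon$, and so is (T3) for the Neumann operator $A=-\Delta$.

**The small eigenvalues.** Let $\bar v_i$ denote the mean of $v$ over $Q_i$. If all $\bar v_i$ vanish, then $\|v\|_2\le C\|\nabla v\|_2$. This follows from Poincaré's inequality on the cells and the $L^{10}$ bound on the added necks, whose area tends to zero. Thus the $(J+1)$-st eigenvalue of $A$ is bounded below, uniformly in $\varepsilon$.

Define $\chi_i$ to be $1$ on $Q_i$ and $0$ elsewhere, except within distance $\rho_0$ of the junctions of $Q_i$. At distance $\rho$ from such a junction, put $\chi_i=1/2$ for $\rho\le\delta_e$, and
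$$
\chi_i=\frac12\pm\frac{\log(\rho/\delta_e)}{2L_e}\qquad\text{for }\delta_e\le\rho\le\rho_0,
$$
with the plus sign in $Q_i$. Then $\|\chi_i-1_{Q_i}\|_2\to0$ and $\|\nabla\chi_i\|_2^2=O(\varepsilon)$.

For $v\in H^1$, let $v_{i,\rho}$ be its mean over the arc of radius $\rho$ about $p_e$ in $Q_i$. The junction $e=\{i,j\}$ contributes exactly
$$
\frac{\pi}{4L_e}\big[(v_{i,\rho_0}-v_{j,\rho_0})-(v_{i,\delta_e}-v_{j,\delta_e})\big]
$$
to $\int\nabla\chi_i\cdot\nabla v$. By the trace and Poincaré inequalities, both $|v_{i,\rho_0}-\bar v_i|$ and $|v_{i,\delta_e}-v_{j,\delta_e}|$ are at most $C\|\nabla v\|_2$. The second bound is uniform because the Dirichlet integral is scale invariant. Consequently,
$$
\int\nabla\chi_i\cdot\nabla v=\varepsilon\sum_jc_{ij}(\bar v_i-\bar v_j)+O(\varepsilon)\|\nabla v\|_2. \tag{5.3}
$$

By the min–max principle, the first $J$ eigenvalues of $A$ are $O(\varepsilon)$. Let $P$ be their spectral projection, and put $e_i=P\chi_i$. Then $\|e_i-\chi_i\|_2$ and $\|\nabla e_i\|_2$ are $O(\sqrt\varepsilon)$, and $\|e_i\|_\infty\le C$ by (T3). Taking $v=e_k$ in (5.3), we find
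$$
\int e_ie_k\to\mu_i\delta_{ik},\qquad\frac1\varepsilon\int e_iAe_k\to\sum_jc_{ij}(\delta_{ik}-\delta_{jk}). \tag{5.4}
$$

**The reduction.** In the time $\tau=t/\varepsilon$, equation (1.2) on $\sqrt\varepsilon\,\mathcal M_\varepsilon$ becomes
$$
\partial_\tau u=-DAu+\varepsilon f(u)\quad\text{on }\mathcal M_\varepsilon.
$$
For $(u_i)$ near the invariant manifold of the network, the function $\sum_ie_iu_i$ is bounded uniformly in $\varepsilon$. We cut off $f$ outside a larger ball. By (T3), the nonlinearity is then a smooth map from $\operatorname{dom}(1+A)^{2/3}=H^{4/3}$ to $L^2$. In the graph norm, it and each of its derivatives are globally $O(\varepsilon)$.

On the range of $P$ we have $\|DA\|=O(\varepsilon)$. On the complement, the spectral theorem gives
$$
\|(1+A)^{2/3}e^{-\tau DA}(1-P)\|\le C\tau^{-2/3}e^{-c\tau},
$$
with $C,c>0$ independent of $\varepsilon$. These are the hypotheses of the global center manifold theorem, whose constants depend only on these bounds; see [2] and [12, Chapter 6]. It yields an invariant graph $\Gamma_\varepsilon$ over the range of $P$ with $\|\Gamma_\varepsilon\|_{C^{r+3}}=O(\varepsilon)$. The graph attracts with asymptotic phase, at a transversal rate of at least $c/2$ in the time $\tau$.

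Write $Pu=\sum_ie_iu_i$. In the time $t$, the equation on the graph is
$$
\sum_i\Big(\int e_ke_i\Big)\dot u_i=-\sum_i\Big(\frac1\varepsilon\int e_kAe_i\Big)Du_i+\int e_k\,f\Big(\sum_ie_iu_i+\Gamma_\varepsilon\Big).
$$
The $e_i$ are uniformly bounded and converge to $1_{Q_i}$ in measure. Hence the last term converges to $\mu_kf(u_k)$ in $C^{r+2}$. By (5.4), the reduced field converges to that of the network. Lemma 3.1 completes the proof. ∎

### 5.5 From pacemakers on domains to pacemakers on networks

**Lemma 5.6.** *If (1.2) has a pacemaker on a circle, an interval, or a planar domain $\Sigma$, then it has one on a planar network.*

*Proof.* We treat a planar domain. In one dimension the same argument applies to a uniform grid with masses $h$ and conductances $1/h$.

Take as vertices the grid squares of side $h$ that meet $\Sigma$. Give them mass $h^2$, and put conductance $1$ across common sides. Let $A_h$ be the negative Laplacian of this network, and $\mathcal E_h$ its quadratic form. We regard functions on the network as step functions in $L^2(\mathcal B)$, for a large disk $\mathcal B$, and let $\Pi_h$ be the orthogonal projection onto them. The index $h=0$ refers to the Neumann problem on $\Sigma$, with extension by zero.

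**Convergence of the linear problem.** Since $\partial\Sigma$ is smooth, for small $h$ each square is within distance $5h$ of a square contained in $\Sigma$. Moreover, any two squares within distance $5h$ are joined by a path of bounded length in the network. Interpolation by a partition of unity at scale $h$ therefore gives $I_hv\in H^1(\Sigma)$ with
$$
\|\nabla I_hv\|_2^2\le C\mathcal E_h(v),\qquad\|I_hv-v\|_{L^{10}(\Sigma)}^2\le Ch^{2/5}\mathcal E_h(v).
$$
The same paths give $\|v\|_{L^{10}(\mathcal B)}^2\le C\|v\|_{L^{10}(\Sigma)}^2+C\mathcal E_h(v)$. Hence (T3) holds uniformly in $h$. Also, as $h\to0$, sequences with bounded $\mathcal E_h(v)+\|v\|_2^2$ are precompact in $L^2(\mathcal B)$, with limits in $H^1(\Sigma)$.

Let $g_h\rightharpoonup g$ weakly in $L^2(\mathcal B)$, and put $v_h=(1+A_h)^{-1}\Pi_hg_h$. Then $(v_h)$ is precompact. Along a convergent subsequence, the difference quotients converge weakly to the gradient of the limit. Testing with samples of smooth functions identifies this limit as $(1+A_0)^{-1}\Pi_0g$. Thus $(1+A_h)^{-1}\Pi_h$ converges in operator norm.

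Put $S_h(t)=e^{-tDA_h}\Pi_h$. By functional calculus, $S_h(t)\to S_0(t)$ in norm, locally uniformly for $t>0$. By (T3), $\|S_h(t)\|_{L^2\to L^\infty}\le Ct^{-2/3}$ for bounded $t$. Interpolation gives, for every $T_0$,
$$
\|S_h(t)\|_{L^2\to L^4}\le Ct^{-1/3}\quad(t\le T_0),\qquad\sup_{0<t\le T_0}t^{2/5}\|S_h(t)-S_0(t)\|_{L^2\to L^4}\to0. \tag{5.5}
$$
The same estimates hold for $tS_h'(t)$.

**Convergence of the periodic orbit.** Cut off $f$ outside a large ball. It then defines a map $L^4\to L^2$ with a bounded Lipschitz derivative. Let $\Phi_h(T,s,u_0)=u(1)$, where
$$
u(t)=S_h(sTt)u_0+T\int_0^tS_h(sT(t-t'))f(u(t'))\,dt'. \tag{5.6}
$$
Solve (5.6) and its variational equations in the norm $\sup_tt^{2/5}\|u(t)\|_4$. By (5.5) and Gronwall's inequality, $\Phi_h\to\Phi_0$ in $C^1$, for $u_0$ in bounded subsets of $L^2(\mathcal B)$ and $T,s$ in compact subsets of $(0,\infty)$.

The multiplier $1$ is algebraically simple. So the implicit function theorem, applied to $\Phi_h(T,s,u_0)=u_0$ with a phase condition, gives periodic orbits $U_h\to U$ whose periods converge in $C^1$ as functions of $s$. The monodromy operators converge in norm. Hence $U_h$ is linearly stable, and $Z_h\to Z$ in $L^2$, uniformly in $\theta$. It follows that $\omega_h'\to\omega'$ and $\mathcal H_h\to\mathcal H$ uniformly. Thus $U_h$ is a pacemaker for small $h$.

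Finally, (5.6) gives
$$
\|U_h\|_\infty\le C\sup_\theta\big(\|U_h\|_2+\|f(U_h)\|_2\big).
$$
Neither $C$ nor the limit of the right-hand side depends on the cutoff. A sufficiently distant cutoff therefore does not affect $U_h$. ∎

**Proof of Theorem 4.1.** Apply Lemmas 5.6, 5.4, and 5.5, in this order. ∎

**Proof of Theorem 4.2.** Part (ii) follows from Lemmas 5.4 and 5.5.

For (i), we may assume $\omega\neq0$ after a small change of $k$. The wave train is then a linearly stable periodic solution on the circle of length $2\pi/k$. Let $Z_0$ span the kernel of the adjoint linearization, with $\langle Z_0\cdot U'\rangle=1$. Then
$$
\mathcal H(y)=\langle Z_0\cdot D(U(\cdot+y)-U)\rangle.
$$
Differentiating $\omega U'=k^2DU''+f(U)$ in $k$ and pairing with $Z_0$ gives
$$
\frac{d\omega}{dk}=2k\langle Z_0\cdot DU''\rangle=2k\,\mathcal H''(0).
$$
So $\mathcal H$ is not odd. Replacing $D$ by $sD$ amounts to replacing $k$ by $k\sqrt s$, so $\omega'=\tfrac k2\,d\omega/dk\ne0$. Theorem 4.1 applies. ∎

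**Proof of Theorem 2.1 and Corollary 4.3.** Let $\eta\ne\beta$, and scale $\lambda$ to $1$. Lemma 3.2 provides a pacemaker on a ring, whose phase $\theta$ is the gauge angle.

Its asymptotic phase is equivariant, so we may take $S=0$ in Lemma 5.4. In Lemma 5.5 we choose a radial cutoff. All reductions then commute with the gauge action, and the realization is equivariant. Hence $R$ in (3.1) does not depend on $\varphi$. This proves the first assertion of Theorem 2.1 and the second part of Corollary 4.3. The assertion on cell averages holds because the torus in Lemma 5.4 is arbitrarily close to a product of orbits (2.2).

For the first part of the corollary, let $X$ be the suspension of a hyperbolic automorphism of the $2$-torus, and take $r=1$ and $\delta$ small. The time-$1/\varepsilon$ map of (3.1) is $C^1$-close to the product of the time-one map of $X$ and a rotation. It therefore has an invariant expanding cone field, and every orbit has a positive Lyapunov exponent. The flow has a $3$-torus as a global section. Its return map is homotopic to the product of the automorphism and the identity, so the entropy is positive by Manning's theorem [16].

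Finally, let $\eta=\beta$. Then $\tilde\Psi=e^{i\beta\lambda t}\Psi$ satisfies
$$
\partial_t\tilde\Psi=(1+i\eta)\big(\Delta\tilde\Psi+\lambda(1-|\tilde\Psi|^2)\tilde\Psi\big).
$$
The gauge-invariant energy $\int|\nabla\Psi|^2+\frac\lambda2(1-|\Psi|^2)^2$ decreases strictly unless $\tilde\Psi$ is stationary. So every recurrent solution is periodic or stationary, and every compact invariant set has zero entropy. By the preceding paragraph, (1.1) is not universal. ∎
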